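\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=400pt,totalheight=600pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lems}{Lemma}[subsection]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Dehn}{\operatorname{Dehn}}

\title{The filling span of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that in a simply connected nilpotent Lie group of class $c$, every $L$-Lipschitz loop bounds a disc with Lipschitz constant $O(L^{(c+1)/2})$. The bound is attained whenever the Lie algebra has a two-cocycle that pairs nontrivially with the last term of the lower central series. This determines Gromov's filling span for all free nilpotent groups, and gives its largest possible order in every class. For spheres of any dimension we find the optimal bound among Carnot groups of class $c$. For Carnot groups with Dehn function of order $L^d$, where $d>2$, we determine the filling span up to a power of $\log L$.
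\end{abstract}

\section*{Introduction}

The Dehn function of a simply connected Riemannian manifold measures the area needed to fill a loop of length $L$. Gromov's \emph{filling span} \cite[Chapter~5]{Gromov-AI} measures the Lipschitz constant of the filling instead. Its square bounds the Dehn function from above, up to a constant. A filling of small area may be long and thin, however, so an area estimate does not by itself give a good estimate for the filling span.

For the Heisenberg group, the standard arguments place the filling span between $L^{3/2}$ and $L^2$. Guth showed that $L^{3/2}$ is the true order, in unpublished work reported by Wenger and Young \cite{WY-Holder}. For Carnot groups of class $c$, the H\"older extension theorem of \cite{WY-Holder} gives the upper bound $L^{(c+1)/2+\eta}$ for every $\eta>0$.

In this paper we remove both the loss in the exponent and the assumption that the group is Carnot. Thus we settle the problem of the optimal bound in terms of the class: every simply connected nilpotent Lie group $G$ of class $c$ satisfies
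\begin{displaymath}
\FS_G(L)\lesssim L^{\frac12(c+1)},
\end{displaymath}
and the nonabelian free nilpotent groups attain this bound. This is the Lipschitz counterpart of the isoperimetric inequality of degree $c+1$ due to Gromov \cite{Gromov-AI} and to Gersten, Holt, and Riley \cite{GHR}, and it implies that inequality.

Section~\ref{setup} fixes the notation and reviews earlier work. In Section~\ref{folding} we prove that a slow null-homotopy can be cut into stages that are run simultaneously.

The upper bound is proved in Section~\ref{upper}. In fact, Theorem~\ref{main} allows the filling to be carried by any rectangle with sides at least $CL$ and area at least $CL^{c+1}$. Then, in Section~\ref{cocycles}, we use two-cocycles to show that none of these conditions can be weakened.

Section~\ref{spheres} treats $k$-spheres in Carnot groups, where the optimal exponent turns out to be $(k+c)/(k+1)$.

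Finally, Section~\ref{smaller} concerns groups whose Dehn function is smaller than $L^{c+1}$. For these we improve on the losses of the form $L^\eta$, but we do not obtain the exact order.

\section{The filling span and the rescaled groups \texorpdfstring{$G_\eps$}{G(epsilon)}}\label{setup}

Throughout, $G$ is a simply connected nilpotent Lie group of class $c\geq 1$ with a left-invariant Riemannian metric. For $k\geq 1$, let $\FS^k_G(L)$ be the infimum of all $\Lambda$ such that every $L$-Lipschitz map $S^k\to G$ extends to a $\Lambda$-Lipschitz map of the unit ball $B^{k+1}$. The \emph{filling span} is $\FS_G=\FS^1_G$. Let $\Dehn_G(L)$ be the supremum, over loops of length at most $L$, of the infimal area of a Lipschitz filling disc.

We write $f\lesssim g$ if $f(L)\leq Cg(L)$ for all large $L$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on $G$ and $k$, and $C$ may change from line to line. Any two left-invariant metrics are bi-Lipschitz equivalent, so we are free to choose a convenient one.

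Identify $G$ with its Lie algebra $\g$ by the exponential map, so that the identity is $0$ and the inverse of $x$ is $-x$. Let $\g=\g^1\supset\dots\supset\g^c\supset\g^{c+1}=0$ be the lower central series, and choose subspaces $V_j$ with $\g^j=V_j\oplus\g^{j+1}$. We use the metric coming from a Euclidean norm $|\cdot|$ for which the $V_j$ are orthogonal. For $r\geq 0$, let $\delta_r$ be the linear map that multiplies $V_j$ by $r^j$.

For $x\in V_i$ and $y\in V_j$, set
\begin{displaymath}
[x,y]_\eps=\sum_{l\geq i+j}\eps^{\,l-i-j}\,[x,y]^{(l)},
\end{displaymath}
where $[x,y]^{(l)}$ is the component in $V_l$. This extends to a Lie bracket on $\g$. Let $G_\eps=(\g,*_\eps)$ be the corresponding group, and give it the left-invariant Riemannian distance $d_\eps$ defined by $|\cdot|$. Then $G_1=G$, while $G_0$ is the \emph{associated Carnot group}, whose Lie algebra is generated by $V_1$. The group $G$ is \emph{Carnot} if the $V_j$ can be chosen so that $G=G_0$, and in that case we choose them so.

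For $r>0$, the map $\delta_r^{-1}\colon G_\eps\to G_{\eps/r}$ is a group isomorphism. Looking at its derivative, we see that
\begin{equation}\label{dilation}
\delta_r^{-1}\text{ is $r^{-1}$-Lipschitz}\quad\text{and}\quad\delta_r\text{ is $r^c$-Lipschitz}\qquad\text{for }r\geq 1.
\end{equation}
By the Baker--Campbell--Hausdorff formula, $x*_\eps y$ is a polynomial in $(\eps,x,y)$ of degree at most $c$ in $(x,y)$. Hence
\begin{equation}\label{products}
|x*_\eps y-x*_0y|\leq C\eps(1+|x|+|y|)^c\qquad\text{for }0\leq\eps\leq 1.
\end{equation}
It also follows that on any compact subset of $\g$, the metric tensors of $G_\eps$, $0\leq\eps\leq1$, are uniformly comparable to the Euclidean one. A unit ball in $G_\eps$ is contained in a product of a fixed number of small balls, so these unit balls are uniformly bounded in $\g$. By \eqref{dilation}, we get
\begin{equation}\label{box}
|x|\leq Ct^c\qquad\text{whenever }d_\eps(0,x)\leq t,\quad t\geq 1,\quad 0\leq\eps\leq 1.
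\end{equation}

\vspace{1em}

To place our results, we list the earlier work that is closest to them.

\begin{enumerate}
\item[1.]
A $\Lambda$-Lipschitz disc has area at most $\pi\Lambda^2$, so
\begin{equation}\label{area}
\Dehn_G(L)\leq\pi\FS_G(L)^2.
\end{equation}
The bound $\Dehn_G(L)\lesssim L^{c+1}$ was outlined by Gromov \cite{Gromov-AI,Gromov-CC}, proved for homogeneous groups by Pittet \cite{Pittet}, and proved for all finitely generated nilpotent groups in \cite{GHR}. The last paper obtains a linear bound on the filling length at the same time.

\item[2.]
Wenger and Young \cite{WY-Holder} fill Lipschitz loops in a Carnot group of class $c$, with its Carnot--Carath\'eodory metric, by $\alpha$-H\"older discs for every $\alpha<2/(c+1)$. Rescaling and straightening such discs gives $\FS_G(L)\lesssim L^{1/\alpha}$. For spaces with quadratic Dehn function, H\"older extensions of every exponent below $1$ were constructed by Lytchak, Wenger, and Young \cite{LWY}. These constructions subdivide at many scales and lose a constant factor at each of them.

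\item[3.]
Folding a long thin rectangle into a square is a familiar device in quantitative geometry, used in particular in Guth's snake maps \cite{Guth}. Proposition~\ref{fold} below is a version of this idea for based homotopies. For the Heisenberg group the resulting order of $\FS_G$ is Guth's, and we claim no novelty for it.

\item[4.]
Lower bounds for Dehn functions by means of central extensions go back to Baumslag, Miller, and Short \cite{BMS}; see also \cite{Gromov-AI,Pittet}. Jet groups have served as test cases for filling and extension problems in work of Young \cite{Young} and of Wenger and Young \cite{WY-jet}. Our lower bounds use these methods.
\end{enumerate}

\section{Folding of null-homotopies}\label{folding}

Let $X$ be any metric space with a base point $o$, and let $I=[0,1]$. A map $f\colon I^k\to X$ is \emph{based} if $f(\partial I^k)=\{o\}$. For $k=1$ we call such a map a \emph{loop}. In $G$, the base point is the identity unless otherwise stated. Homotopies of maps defined on $I^k$ are always stationary on $\partial I^k$.

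A homotopy $H\colon I^k\times I\to X$ has \emph{size $(a,b)$} if every $H(\cdot,s)$ is $a$-Lipschitz and every $H(x,\cdot)$ is $b$-Lipschitz. Homotopies of sizes $(a,b_1)$ and $(a,b_2)$ can be concatenated to one of size $(a,b_1+b_2)$, by dividing the time interval in the ratio $b_1:b_2$.

\begin{lemma}\label{tree}
Let $Y$ be a finite connected metric graph and $g\colon Y\to X$ a $1$-Lipschitz map. If $\varphi_0,\varphi_1\colon I\to Y$ are $a$-Lipschitz paths that are homotopic relative to their endpoints, then $g\circ\varphi_0$ and $g\circ\varphi_1$ are joined by a homotopy of size $(a,a)$.
\end{lemma}

\begin{proof}
Lift the paths to the universal cover of $Y$, which is a tree, so that they have the same endpoints. At parameter $t$, the lifts are at distance at most $2a\min(t,1-t)\leq a$. Move from one to the other along geodesics at constant speed. The intermediate paths are $a$-Lipschitz because the metric of a tree is convex. Now project to $Y$ and apply $g$.
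\end{proof}

\begin{proposition}\label{fold}
Suppose that a based map $f\colon I^k\to X$ has a null-homotopy of size $(a,b)$. Then for every even integer $q\geq 2$, it has a null-homotopy of size
\begin{displaymath}
\Big(qa,\ \frac{2b}{q^k}+(2+\sqrt{k})a\Big).
\end{displaymath}
\end{proposition}

\begin{proof}
Let $H$ be the given null-homotopy. Put $m=q^k/2$ and $f_j=H(\cdot,j/m)$, so that $f_0=f$ and $f_m$ is constant.

Divide $I^k$ into $2m$ cubes of side $1/q$. Number them $Q_0,\dots,Q_{2m-1}$ so that $Q_0=[0,1/q]^k$ and consecutive cubes share a face of codimension one. Such a numbering is obtained by induction on $k$, traversing successive layers in opposite orders. Define $\rho\colon I^k\to I^k$ by
\begin{displaymath}
\rho(x)_i=\operatorname{dist}(qx_i,2\mathbb{Z}).
\end{displaymath}
Then $\rho$ maps every small cube onto $I^k$ by a similarity of ratio $q$.

We say that a small cube \emph{carries} a based map $h$ if the map under consideration equals $h\circ\rho$ on it. Any assignment of $a$-Lipschitz based maps to the small cubes defines a continuous based map on $I^k$. This map is $qa$-Lipschitz on each small cube, and therefore on $I^k$.

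Suppose that two cubes $Q$ and $Q'$ share a face orthogonal to the $i$'th axis and carry the same $a$-Lipschitz map $h$. The coordinate $\rho_i$ takes the same value $v\in\{0,1\}$ on the two faces of $Q\cup Q'$ orthogonal to this axis. On $Q\cup Q'$, replace $\rho_i$ by $(1-s)\rho_i+sv$ for $s\in I$. The boundary of $Q\cup Q'$ is still sent into $\partial I^k$, and at $s=1$ so is all of $Q\cup Q'$. Thus the two copies of $h$ can be \emph{cancelled} by a homotopy of size $(qa,a)$ supported in $Q\cup Q'$. Reversing the homotopy \emph{creates} them.

We now perform four homotopies.
\begin{enumerate}
\item[(i)] Precompose $f$ with the map whose coordinates are $(1-s)x_i+s\min(qx_i,1)$. This has size $(qa,\sqrt{k}\,a)$. At the end, $Q_0$ carries $f_0$ and all other cubes carry the constant map.
\item[(ii)] For all $1\leq j<m$ simultaneously, create two copies of $f_j$ on $Q_{2j-1}\cup Q_{2j}$. This has size $(qa,a)$. Since $f_m$ is constant, $Q_{2j}$ now carries $f_j$ and $Q_{2j+1}$ carries $f_{j+1}$ for every $0\leq j<m$.
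\item[(iii)] For all $0\leq j<m$ simultaneously, let $Q_{2j}$ carry $H(\cdot,(j+s)/m)$. This has size $(qa,b/m)$. At the end, both $Q_{2j}$ and $Q_{2j+1}$ carry $f_{j+1}$.
\item[(iv)] Cancel all these pairs simultaneously. This has size $(qa,a)$.
\end{enumerate}
The concatenation is a null-homotopy of the stated size.
\end{proof}

We say that $R\geq L$ is \emph{admissible for $L$ in dimension $k$} if every $L$-Lipschitz based map $I^k\to G$ has a null-homotopy of size $(R,R)$.

\begin{lemma}\label{ball}
There is a constant $C$ such that $\FS^k_G(L/C)\leq CR$ whenever $R$ is admissible for $L$ in dimension $k$.
\end{lemma}

\begin{proof}
Fix a bi-Lipschitz identification of the upper hemisphere of $S^k$ with $I^k$. Fix also a Lipschitz homotopy $\kappa_s$ from the identity of $S^k$ to a map sending the lower hemisphere to the south pole.

Let $f\colon S^k\to G$ be $(L/C)$-Lipschitz. After a left translation, it sends the south pole to the identity. If $C$ is large, then $f\circ\kappa_1$ restricts to an $L$-Lipschitz based map on $I^k$. Follow $f\circ\kappa_s$ by a null-homotopy of size $(R,R)$, extended by the identity element over the lower hemisphere. Place the resulting homotopy on the annulus $\frac12\leq|x|\leq 1$, and extend it by a constant. The extension is $CR$-Lipschitz after enlarging $C$.
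\end{proof}

\section{The filling span of nilpotent groups of class \texorpdfstring{$c$}{c}}\label{upper}

\begin{theorem}\label{main}
Let $G$ be a simply connected nilpotent Lie group of class $c$. There is a constant $C$ with the following property. If $L\geq 1$ and
\begin{equation}\label{region}
a\geq CL,\qquad b\geq CL,\qquad ab\geq CL^{c+1},
\end{equation}
then every $L$-Lipschitz loop in $G$ has a null-homotopy of size $(a,b)$. In particular,
\begin{displaymath}
\FS_G(L)\lesssim L^{\frac12(c+1)}.
\end{displaymath}
\end{theorem}

We postpone the proof to Section~\ref{main-proof} and first record the discrete version.

\begin{corollary}\label{discrete}
Let $\Gamma$ be a finitely generated nilpotent group of class $c$, with a word metric. There is a constant $C$ such that the following holds. Let $g_0,\dots,g_L$ be a closed edge path at the identity, and let $a$ and $b$ be integers satisfying \eqref{region}. Then there is a map
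\begin{displaymath}
F\colon\{0,\dots,a\}\times\{0,\dots,b\}\to\Gamma
\end{displaymath}
that sends adjacent points to elements at distance at most $C$, satisfies $F(i,0)=g_{\lfloor iL/a\rfloor}$, and equals the identity on the other three sides.
\end{corollary}

\begin{proof}
By Malcev's theorem there is a homomorphism $\pi\colon\Gamma\to G$ with finite kernel onto a cocompact lattice in a simply connected nilpotent Lie group of class at most $c$. It is a quasi-isometry. Join the points $\pi(g_i)$ by geodesics to get an $O(L)$-Lipschitz loop, and let $H$ be a null-homotopy of size $(a,b)$. Choose $F(i,j)$ so that $\pi(F(i,j))$ is within a fixed distance of $H(i/a,j/b)$. The prescribed boundary values are such a choice.
\end{proof}

\begin{remark}
For $a$ of order $L$ and $b$ of order $L^c$, the corollary recovers the simultaneous bounds on area and filling length from \cite{GHR}. It shows in addition that the diagram may be taken to be a rectangular grid, of any proportions between this one and its transpose.
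\end{remark}

\subsection{Proof of \texorpdfstring{Theorem~\ref{main}}{the main theorem}}\label{main-proof}

We first build a null-homotopy of size $(CL,CL^c)$ and then fold it. Since $G$ need not have contracting automorphisms, the first step uses a family of short paths that depends smoothly on the endpoint. This is in the spirit of Gromov's argument for the isoperimetric inequality \cite{Gromov-AI,Gromov-CC}.

\begin{lems}\label{combing}
There are a Euclidean ball $U\subset\g$ centered at $0$ and constants $r_0,C\geq 1$ with the following property. For each $r\geq r_0$ there is a map $\sigma^r\colon U\times I\to G$ such that
\begin{enumerate}
\item[(i)] $\sigma^r(x,\cdot)$ is a $Cr$-Lipschitz path from $0$ to $\delta_rx$ for every $x\in U$,
\item[(ii)] $\sigma^r(\cdot,t)$ is $Cr^c$-Lipschitz, for the Euclidean metric on $U$, for every $t\in I$.
\end{enumerate}
\end{lems}

\begin{proof}
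Fix an orthonormal basis of $V_1$. For a finite sequence $X_1,\dots,X_N$ of basis vectors, define
\begin{displaymath}
\Phi_\eps\colon\R^N\to\g,\qquad\Phi_\eps(\tau)=(\tau_1X_1)*_\eps\dots*_\eps(\tau_NX_N).
\end{displaymath}
Since $V_1$ generates the Lie algebra of $G_0$, the images of the countably many maps $\Phi_0$ obtained in this way cover $\g$. By Sard's theorem, one of them is a submersion at some point. Append to its sequence the same vectors in reverse order, and give them the opposite parameters. We obtain a sequence and a point $\tau^0$ such that $\Phi_0(\tau^0)=0$ and $\Phi_0$ is a submersion at $\tau^0$.

The implicit function theorem now gives a ball $U$, a number $0<\eps_0\leq 1$, and a smooth map $\tau\colon U\times[0,\eps_0]\to\R^N$, bounded together with its first derivatives, such that
\begin{displaymath}
\Phi_\eps(\tau(x,\eps))=x.
\end{displaymath}
For $t=(i-1+u)/N$, where $1\leq i\leq N$ and $u\in I$, put
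\begin{displaymath}
P_\eps(x,t)=(\tau_1X_1)*_\eps\dots*_\eps(\tau_{i-1}X_{i-1})*_\eps(u\tau_iX_i),\qquad\tau=\tau(x,\eps).
\end{displaymath}
This expression is polynomial in $(\eps,\tau,u)$. Hence it takes values in a fixed compact set, and $P_\eps(\cdot,t)\colon U\to G_\eps$ is Lipschitz uniformly in $\eps$ and $t$.

Let $r_0=1/\eps_0$ and $\sigma^r=\delta_r\circ P_{1/r}$. Then (ii) follows from \eqref{dilation}. Moreover, $\delta_r\colon G_{1/r}\to G$ is a homomorphism and $\delta_rX_i=rX_i$. On the $i$'th subinterval, $\sigma^r(x,\cdot)$ is therefore a left translate of $u\mapsto\exp(ur\tau_iX_i)$, and has speed $Nr|\tau_i|$. This proves (i).
\end{proof}

\begin{lems}\label{slow}
There is a constant $C_0\geq 1$ such that for $L\geq 1$, every $L$-Lipschitz loop in $G$ has a null-homotopy of size $(C_0L,C_0L^c)$.
\end{lems}

\begin{proof}
Let $\gamma$ be the loop and set $r=KL$, where $K\geq r_0$. By \eqref{dilation}, the loop $\widetilde\gamma=\delta_r^{-1}\circ\gamma$ is $K^{-1}$-Lipschitz in $G_{1/r}$. The metric tensors of these groups are uniformly comparable to the Euclidean one on $U$. We can therefore fix $K$, independently of $\gamma$ and $L$, so that $\widetilde\gamma$ stays in $U$ and is $1$-Lipschitz for the Euclidean metric.

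For $s\in I$, consider the two paths
\begin{displaymath}
\gamma_s(t)=\gamma(st)\quad\text{and}\quad\sigma_s(t)=\sigma^r(\widetilde\gamma(s),t)
\end{displaymath}
from $0$ to $\gamma(s)$. Note that $\sigma_0=\sigma_1$ is a loop. Let a bar denote reversal, and form the concatenation
\begin{displaymath}
\beta_s=\gamma_s\cdot\overline{\sigma_s}\cdot\sigma_0,
\end{displaymath}
with each factor occupying a third of $I$. By Lemma~\ref{combing}, the loops $\beta_s$ form a homotopy of size $(CL,CL^c)$.

Now $\beta_1=\gamma\cdot\overline{\sigma_0}\cdot\sigma_0$, while $\beta_0$ is the constant loop followed by $\overline{\sigma_0}\cdot\sigma_0$. The loops $\gamma$ and $\sigma_0$ define a $1$-Lipschitz map from a wedge of two circles, of lengths $L$ and $Cr$. Applied to this map, Lemma~\ref{tree} joins $\gamma$ to $\beta_1$, and $\beta_0$ to the constant loop, by homotopies of size $(CL,CL)$.
\end{proof}

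To finish the proof of Theorem~\ref{main}, take $C=8C_0^2$ and assume \eqref{region}. Let $q$ be the largest even integer not exceeding $a/(C_0L)$. Then $q\geq 2$ and $q\geq a/(2C_0L)$. By Lemma~\ref{slow} and Proposition~\ref{fold} with $k=1$, the loop has a null-homotopy of size $(a',b')$, where
\begin{displaymath}
a'=qC_0L\leq a\quad\text{and}\quad b'=\frac{2C_0L^c}{q}+3C_0L\leq\frac{4C_0^2L^{c+1}}{a}+3C_0L\leq b.
\end{displaymath}
In particular, $CL^{(c+1)/2}$ is admissible for $L$ in dimension one. The bound on $\FS_G$ follows from Lemma~\ref{ball}.\qed

\section{Two-cocycles and sharpness of the bound}\label{cocycles}

A \emph{two-cocycle} of $\g$ is an alternating bilinear form $\omega\colon\g\times\g\to\R$ satisfying
\begin{displaymath}
\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0.
\end{displaymath}
Equivalently, $\omega$ is a closed left-invariant $2$-form on $G$.

\begin{theorem}\label{sharp}
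Suppose that $\g$ has class $c$ and has a two-cocycle $\omega$ with $\omega(\g,\g^c)\neq 0$. Then
\begin{displaymath}
\FS_G(L)\asymp L^{\frac12(c+1)}.
\end{displaymath}
Moreover, there is $C'>0$ such that if $L\geq 1$ and all $L$-Lipschitz loops have null-homotopies of size $(a,b)$, then $a\geq C'L$, $b\geq C'L$, and $ab\geq C'L^{c+1}$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{main}. For the lower bounds, form the central extension $\widehat\g=\g\oplus\R Z$, where the bracket of $x,y\in\g$ is $[x,y]+\omega(x,y)Z$. By assumption it has class $c+1$, so there are $X_0,\dots,X_c\in\g$ with
\begin{displaymath}
[X_0,[X_1,\dots,[X_{c-1},X_c]\dots]]=Z\quad\text{in }\widehat\g.
\end{displaymath}
None of the $X_i$ lies in $\g^2$, since this bracket would then vanish.

Let $\widehat G$ be the corresponding simply connected group. The iterated group commutator of $\exp(tX_0),\dots,\exp(tX_c)$ equals $\exp(t^{c+1}Z)$. Spelling it out along one-parameter subgroups gives an $O(t)$-Lipschitz path in $\widehat G$, which projects to a loop $\gamma_t$ in $G$.

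Let $\theta$ be the left-invariant $1$-form on $\widehat G$ with $\theta(Z)=1$ and $\theta(\g)=0$. In exponential coordinates, $\widehat G=G\times\R$ and $\theta=dz-\alpha$, where $\alpha$ is a $1$-form on $G$ with $d\alpha=\omega$. As $\theta$ vanishes along our path, we have $\int_{\gamma_t}\alpha=t^{c+1}$. Thus, if $H$ is a null-homotopy of $\gamma_t$ of size $(a,b)$, Stokes' theorem gives
\begin{displaymath}
t^{c+1}=\Big|\int_{I^2}H^*\omega\Big|\leq Cab.
\end{displaymath}
In the same way, a $\Lambda$-Lipschitz disc bounded by $\gamma_t$ satisfies $t^{c+1}\leq C\Lambda^2$.

Finally, $\gamma_t$ passes through a point $\exp(\pm tX_i)$. Projecting to $\g/\g^2$ shows that this point is at distance at least $t/C$ from the identity, so $a,b\geq t/C$. It remains to take $t$ to be a small fixed multiple of $L$.
\end{proof}

\begin{example}
Let $\mathfrak{h}$ be a nilpotent Lie algebra of class greater than $c$, and let $\g=\mathfrak{h}/\mathfrak{h}^{c+1}$. The quotient of $\mathfrak{h}$ by a hyperplane of $\mathfrak{h}^{c+1}$ containing $\mathfrak{h}^{c+2}$ is a central extension of $\g$ of class $c+1$. Its two-cocycle satisfies the hypothesis of Theorem~\ref{sharp}.

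In particular, the free nilpotent Lie group of class $c$ and any rank $n\geq 2$ has filling span of order $L^{(c+1)/2}$. So does the model filiform group of class $c$.
\end{example}

\begin{example}
Let $\g=V_1\oplus V_2$ have class $2$, with $\dim V_1=n$ and $\dim V_2=m$. Extend a bilinear form on $V_2\times V_1$ to an alternating form on $\g$ that vanishes on $V_1\times V_1$ and on $V_2\times V_2$. The cocycle identity then only has to be checked on triples from $V_1$, which gives $\binom{n}{3}$ linear conditions on $mn$ parameters. Hence $\FS_G(L)\asymp L^{3/2}$ whenever $m>\frac16(n-1)(n-2)$.
\end{example}

\begin{remark}
By \eqref{area} and Theorem~\ref{main}, we have $\FS_G(L)^2\asymp\Dehn_G(L)$ for every $G$ of class $c$ with $\Dehn_G(L)\asymp L^{c+1}$.
\end{remark}

\section{Spheres of higher dimension in Carnot groups}\label{spheres}

For $k\geq 1$ and $c\geq 2$, let $J(k,c)$ be the group of pairs $(x,p)$, where $x\in\R^k$ and $p$ is a real polynomial on $\R^k$ of degree less than $c$, with product
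\begin{displaymath}
(x,p)(x',p')=(x+x',\,p(\cdot+x')+p').
\end{displaymath}
This is the jet group $J^{c-1}(\R^k)$. It is a Carnot group of class $c$. Its first layer consists of $\R^k$ and the homogeneous polynomials of degree $c-1$, and its dilations are $\delta_r(x,p)=(rx,r^cp(\cdot/r))$. For $c=2$ it is the Heisenberg group of dimension $2k+1$.

\begin{theorem}\label{higher}
Every Carnot group $G$ of class $c$ satisfies
\begin{displaymath}
\FS^k_G(L)\lesssim L^{\frac{k+c}{k+1}}\quad\text{for all }k\geq 1.
\end{displaymath}
For $G=J(k,c)$, the two sides have the same order.
\end{theorem}

\begin{proof}
Let $f\colon I^k\to G$ be based and $L$-Lipschitz, with $L\geq 1$, and set $H(x,s)=\delta_{1-s}f(x)$. By \eqref{dilation}, each $H(\cdot,s)$ is $L$-Lipschitz, and $h=\delta_L^{-1}f(x)$ lies in a fixed compact set. The curves $s\mapsto\delta_{1-s}h$ thus have uniformly bounded speed. Applying $\delta_L$, we see that $H$ has size $(L,CL^c)$.

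Choose an even integer $q$ between $L^{(c-1)/(k+1)}$ and $3L^{(c-1)/(k+1)}$. Both $qL$ and $L^c/q^k$ are then $O(L^{(k+c)/(k+1)})$. The upper bound follows from Proposition~\ref{fold} and Lemma~\ref{ball}.

Next, let $G=J(k,c)$. Its left-invariant Maurer--Cartan form is
\begin{displaymath}
\Big(dx,\ dp-\sum_{i=1}^k(\partial_ip)\,dx_i\Big).
\end{displaymath}
Put $\alpha=p(0)\,dx_1\wedge\dots\wedge dx_k$. The formula above shows that $d\alpha$ is left-invariant, and hence bounded. Moreover, $\delta_r^*\alpha=r^{k+c}\alpha$.

Take a smooth function $u$ with compact support in the open unit ball of $\R^k$ and with $\int u=1$. Let $p_x(y)$ be the Taylor polynomial of $u(x+y)$ in $y$ of degree $c-1$. Define a smooth map on $S^k\subset\R^k\times\R$ by
\begin{displaymath}
f(x,t)=(x,p_x)\ \text{ for }t\geq 0,\qquad f(x,t)=(x,0)\ \text{ for }t\leq 0.
\end{displaymath}
The polynomial $\partial p_x/\partial x_i-\partial p_x/\partial y_i$ is homogeneous of degree $c-1$ in $y$. Therefore $f$ is tangent to the left translates of the first layer, and $\delta_r\circ f$ is $Cr$-Lipschitz. If $F$ is a $\Lambda$-Lipschitz extension of $\delta_r\circ f$, then
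\begin{displaymath}
r^{k+c}=\Big|\int_{S^k}(\delta_r\circ f)^*\alpha\Big|=\Big|\int_{B^{k+1}}F^*d\alpha\Big|\leq C\Lambda^{k+1}.\qedhere
\end{displaymath}
\end{proof}

\section{On groups with smaller Dehn function}\label{smaller}

We return to loops in an arbitrary simply connected nilpotent Lie group $G$. The next proof follows the scheme of repeated subdivision from \cite{LWY,WY-Holder}. Proposition~\ref{fold} lets us pass between scales that are very far apart, so that few constant factors are lost.

\begin{theorem}\label{logs}
Suppose that the associated Carnot group satisfies $\Dehn_{G_0}(L)\lesssim L^d$ for a real number $d\geq 2$. Then there is $\kappa>0$ such that
\begin{displaymath}
\FS_G(L)\lesssim
\begin{cases}
L^{d/2}(\log L)^\kappa&\text{if }d>2,\\
L\exp(\kappa\sqrt{\log L})&\text{if }d=2.
\end{cases}
\end{displaymath}
\end{theorem}

We use the standard equivalence of the Riemannian and combinatorial Dehn functions (see \cite{Bridson}, and \cite[Section~2]{CT} for groups without lattices) in the following form. Under the hypothesis of the theorem, for each $A$ there is $A'\geq 1$ such that:
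\begin{enumerate}
\item[$(*)$] If $p\geq 3$ and $x_0,\dots,x_p=x_0$ satisfy $d_0(x_i,x_{i+1})\leq A$, then there are a triangulated disc with $p$ boundary edges and at most $A'p^d$ triangles, and a map from its vertices to $G_0$ with boundary values $x_i$, such that adjacent vertices have images at distance at most $A'$.
\end{enumerate}

\begin{lemma}\label{transfer}
There are constants $C_1,C_2\geq 1$ with the following property. If $p\geq 3$ is an integer and $r\geq C_2p^{dc^2}$, then every $pr$-Lipschitz loop $\gamma$ in $G$ extends to the $1$-skeleton of a triangulated disc with $p$ boundary edges and at most $C_2p^d$ triangles. The extension is $1$-Lipschitz when all edges are given length $C_1r$.
\end{lemma}

\begin{proof}
Set $\eps=1/r$ and $x_i=\delta_r^{-1}\gamma(i/p)$. By \eqref{dilation} we have $d_\eps(x_i,x_{i+1})\leq 1$. Hence \eqref{box} gives
\begin{displaymath}
|x_i|\leq Cp^c\quad\text{and}\quad|(-x_i)*_\eps x_{i+1}|\leq C.
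\end{displaymath}
If $C_2$ is large, \eqref{products} shows that replacing $*_\eps$ by $*_0$ changes the last product by at most $1$. Thus $d_0(x_i,x_{i+1})\leq A$, where $A$ depends only on $G$.

Apply $(*)$. The disc has at most $3A'p^d$ edges, so by \eqref{box} the image $x$ of any vertex satisfies $|x|\leq Cp^{dc}$. For adjacent vertices with images $x$ and $y$, we have $|(-x)*_0y|\leq C$. After enlarging $C_2$, another use of \eqref{products} places $(-x)*_\eps y$ in a bounded set that does not depend on $C_2$. Choose a fixed $t\geq r_0$ such that this set lies in $\delta_tU$, with $U$ and $r_0$ as in Lemma~\ref{combing}. Then, in $G$,
\begin{displaymath}
(\delta_rx)^{-1}(\delta_ry)=\delta_r\big((-x)*_\eps y\big)\in\delta_{rt}U.
\end{displaymath}
By Lemma~\ref{combing}(i), the points $\delta_rx$ and $\delta_ry$ are at distance at most $C_1r$. Send each vertex to the corresponding point $\delta_rx$, the boundary edges to the arcs of $\gamma$, and the interior edges to geodesics.
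\end{proof}

From now on, admissibility refers to dimension one.

\begin{lemma}\label{step}
There is a constant $D\geq 16$ with the following property. Let $n\geq 1$ be real, and suppose that
\begin{equation}\label{conditions}
\ell\geq Dn^{dc^2}\quad\text{and}\quad R\geq Dn^{2d}\ell.
\end{equation}
If $R$ is admissible for $\ell$, then $Dn^{d/2}R$ is admissible for $n\ell$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an $n\ell$-Lipschitz loop. For large $D$, Lemma~\ref{transfer} applies with $r=\ell/(3C_1)$ and $p=\lceil 3C_1n\rceil$. We get a triangulated disc with $M\leq Cn^d$ triangles and a $1$-Lipschitz map $g$ from its $1$-skeleton $Y$, whose edges have length $\ell/3$. The boundary path is mapped to $\gamma$.

Collapse the triangles one at a time through edges of the current boundary path, until a tree remains. Each collapse lengthens this path by one edge, so it never has more than $p+M\leq 4M$ edges. Consequently, the original boundary path is homotopic in $Y$ to a product
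\begin{displaymath}
(u_1\cdot w_1\cdot\overline{u_1})\cdots(u_M\cdot w_M\cdot\overline{u_M}),
\end{displaymath}
where $w_i$ goes around a triangle and $u_i$ has at most $4M$ edges. The product has length at most $4M^2\ell$, which is at most $R$ if $D$ is large.

Let $\psi_i$ be the product of the factors numbered $i,\dots,M$, and let $\psi_{M+1}$ be constant. Parametrize $\psi_i$ so that $u_i$, $w_i$, and the rest of the path each occupy a third of $I$, at constant speed. Then $\psi_i$ is $3R$-Lipschitz. The closed path $g\circ w_i$ is a left translate of an $\ell$-Lipschitz loop. We can therefore contract the middle third of $g\circ\psi_i$ by a homotopy of size $(3R,R)$. What remains is the image under $g$ of a $3R$-Lipschitz path homotopic in $Y$ to $\psi_{i+1}$, and Lemma~\ref{tree} joins it to $g\circ\psi_{i+1}$ with size $(3R,3R)$. The same lemma joins $\gamma$ to $g\circ\psi_1$.

Altogether, $\gamma$ has a null-homotopy of size $(3R,7MR)$. Apply Proposition~\ref{fold} with an even $q$ between $\sqrt M$ and $3\sqrt M$. This gives size $(9\sqrt M R,23\sqrt M R)$, and $\sqrt M\leq Cn^{d/2}$.
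\end{proof}

\begin{proof}[Proof of Theorem~\ref{logs}]
We choose $\ell_0\geq 3$, a number $R_0$ admissible for $\ell_0$, and ratios $n_j\geq 1$. Then we set
\begin{displaymath}
\ell_{j+1}=n_j\ell_j\quad\text{and}\quad R_j=D^jR_0(\ell_j/\ell_0)^{d/2}.
\end{displaymath}
By Theorem~\ref{main}, every sufficiently large $R_0$ is admissible for $\ell_0$.

If $d>2$, choose $\eta>0$ with $\eta dc^2<1$ and $2d\eta<d/2-1$. Take $n_j=\ell_j^\eta$ and $R_0\geq\ell_0^{d/2}$. Then $R_j\geq\ell_j^{d/2}$, so $(n_j,\ell_j,R_j)$ satisfies \eqref{conditions} for all $j$, provided $\ell_0$ is large.

If $d=2$, take $n_j=2^j$ and $R_0\geq D\ell_0$. Then $\ell_j=2^{j(j-1)/2}\ell_0$ and $R_j/\ell_j\geq D^{j+1}\geq Dn_j^4$. Again \eqref{conditions} holds for all $j$, provided $\ell_0$ is large.

In both cases, Lemma~\ref{step} shows inductively that $R_j$ is admissible for $\ell_j$. If $\ell_j\leq L\leq\ell_{j+1}$, one more application with $n=L/\ell_j$ shows that
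\begin{displaymath}
D^{j+1}R_0(L/\ell_0)^{d/2}
\end{displaymath}
is admissible for $L$. Here $j=O(\log\log L)$ in the first case and $j=O(\sqrt{\log L})$ in the second. Lemma~\ref{ball} completes the proof.
\end{proof}

Together with \eqref{area}, this yields the following.

\begin{corollary}
If $G$ is a Carnot group with $\Dehn_G(L)\asymp L^d$ and $d>2$, then for some $\kappa>0$,
\begin{displaymath}
L^{d/2}\lesssim\FS_G(L)\lesssim L^{d/2}(\log L)^\kappa.
\end{displaymath}
\end{corollary}

\begin{remark}
For $d=c+1$, Theorem~\ref{main} removes the logarithm. We do not know whether it can always be removed. For groups that are not Carnot the gap may be larger, since Llosa Isenrich, Pallier, and Tessera \cite{LPT} have found groups whose Dehn function is of lower polynomial degree than that of the associated Carnot group. Thus the question whether $\FS_G(L)^2\asymp\Dehn_G(L)$ for every nilpotent $G$ is not settled here.
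\end{remark}

\end{document}
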